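\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathpazo}
\usepackage{microtype}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\phi}{\varphi}

\title[Symmetric powers and the section conjecture]{Symmetric powers and the section conjecture over finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

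\begin{abstract}
Bresciani showed that the section conjecture passes from number fields to finitely generated fields for curves with an \'etale cover mapping non-trivially to an abelian variety over $\bar{\Q}$, and for all hyperbolic curves if the weak Bombieri--Lang conjecture holds. We give a shorter proof of both theorems. The points obtained by specializing a Galois section vary $p$-adically continuously. Because of this, the higher dimensional Hilbert irreducibility theorem used in the original proof can be replaced by one application of Bombieri--Lang to a symmetric power of a surface.
\end{abstract}

\maketitle

\section{Introduction}

All fields have characteristic $0$, and \emph{finitely generated} means finitely generated over $\Q$. A curve $X$ is smooth, geometrically connected and possibly affine; its smooth completion is $\bar{X}$.

\subsection{The section conjecture}

Let $X$ be a hyperbolic curve over a finitely generated field $K$ with absolute Galois group $G_K$. A \emph{Galois section} of $X$ is a continuous splitting of $\pi_1(X)\to G_K$. It \emph{comes from geometry} if its image lies in a decomposition group of a rational point of $\bar{X}$, which may be a cusp. The section conjecture for $X$, due to Grothendieck \cite{Gro97}, asserts that this is always the case. We are concerned with deducing it from the case of number fields.

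\subsection{Known results}

Sa\"idi \cite{Sai16} obtained such a reduction for projective curves which descend to $\bar{\Q}$, and for all projective curves under a finiteness hypothesis on Tate--Shafarevich groups. Sa\"idi and Tyler \cite{ST21} obtained it for the birational section conjecture. The strongest results we know of are Theorems A and B of Bresciani \cite{Bre19}. We recall them below and reprove them in full.

\subsection{Specialization of curves}

After extending the base field and numbering the cusps, a hyperbolic curve defines a point of a moduli stack $\mc{M}_{g,n}$ over $\Q$. As in \cite{Bre19}, a curve $X_2$ is a \emph{specialization} of $X_1$ if, for suitable numberings, its point lies in the closure of the point of $X_1$. This relation is reflexive and transitive. In a smooth projective family of curves with a finite \'etale divisor removed, over an integral base, every fiber is a specialization of the generic one.

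\subsection{The conditional theorem}

The \emph{weak Bombieri--Lang conjecture} over $k$ says that the rational points of a positive dimensional variety of general type over $k$ are not Zariski dense. The \emph{geometric Lang conjecture} says that a complex variety of general type has a dense open subset all of whose subvarieties are of general type.

\begin{TA}[Bresciani]
Let $K$ be a finitely generated field and $X$ a hyperbolic curve over $K$ whose specializations over number fields all satisfy the section conjecture. Then $X$ satisfies it too, under either of the following hypotheses:
\begin{itemize}
\item[(i)] the weak Bombieri--Lang conjecture over all finitely generated fields;
\item[(ii)] the weak Bombieri--Lang conjecture over $\Q$, together with the geometric Lang conjecture.
\end{itemize}
\end{TA}

\subsection{The unconditional theorem}

For many curves, Lang's conjectures are not needed.

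\begin{TB}[Bresciani]
Let $K$ be a finitely generated field and $X$ a hyperbolic curve over $K$ whose specializations over number fields all satisfy the section conjecture. If some connected finite \'etale cover of $X_{\bar{K}}$ has a non-constant morphism to $A_{\bar{K}}$, for an abelian variety $A$ over $\bar{\Q}$, then $X$ satisfies the section conjecture.
\end{TB}

Corollaries A, B and C of \cite{Bre19}, on hyperelliptic curves, open subsets and curves of genus at most $2$, are applications of Theorem B.

\subsection{Discussion of contents}

Both theorems come down to the following situation. We have a family of projective curves $\mc{X}\to C$ over a curve and, by specializing a Galois section, a rational point $x_c$ on each closed fiber. We want a rational point on the generic fiber.

For Theorem A, this point is provided in \cite{Bre19} by the main result of a separate paper \cite{Bre21}, a higher dimensional Hilbert irreducibility theorem which completes a strategy of Tao. Its proof uses the positivity theorems of Koll\'ar and Viehweg, an analysis of birationally isotrivial families, an induction on the fiber dimension, the uniform bounds of Caporaso--Harris--Mazur and Abramovich--Voloch, and Weil restriction.

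That theorem allows the points $x_c$ to be arbitrary. Ours are not: they are controlled by a single Kummer class, and this forces their images in the Jacobian to depend $p$-adically continuously on $c$. Suppose $C$ has genus $q\ge 2$. Then $\Sym^q C$ is birational to an abelian variety and has many rational points, while $\Sym^q\mc{X}$ is of general type and should have few. Continuity turns this contrast into the statement that the $x_c$, for $c$ a $p$-adic point, lie on a curve. The classical irreducibility theorem then finishes the proof. This argument (\S\ref{sect:sym}) takes about a page, and is our main contribution. It does not recover the more general theorem of \cite{Bre21}.

Theorem B is proved by reaching the same statement in another way. Only abelian cohomology classes have to be spread out, and the statement may be checked after any finite base change. So we need no fundamental gerbes, no non-abelian spreading out, and no descent of Galois sections along finite extensions.

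The remaining ideas are borrowed. The induction on the transcendence degree, and the plan of using Bombieri--Lang and then Hilbert's theorem, are those of \cite{Bre19, Bre21}. Lemma~\ref{nbhd} is Tamagawa's argument \cite{Tam97}. Lemma~\ref{spread} is the usual weight argument, see \cite[Lemma 1.1]{ST20}, and the classes in Definition~\ref{system} belong to the discrete Selmer group of that paper. The use of Faltings' isogeny theorem in \S\ref{sect:ab} follows \cite[\S 4.3]{Bre19}; compare \cite[Theorem H]{ST20}. The scarcity of rational points to be expected on symmetric powers of surfaces was pointed out by Hassett and Tschinkel \cite{HT00}. Finally, hypothesis (ii) of Theorem A implies hypothesis (i) by \cite[Theorem C]{Bre22}. Like \cite{Bre19}, we quote this implication between the conjectures; its proof does use uniform bounds.

\subsection{Conventions and standard facts}\label{facts}

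Let $k$ be finitely generated. We use the Mordell--Weil theorem and Hilbert's irreducibility theorem over $k$ \cite[Chapters 6, 9]{Lan83}. We also use two theorems of Faltings \cite[Chapter VI]{FW92}: a curve of genus at least $2$ over $k$ has finitely many rational points, and $\Hom(B,A)\otimes\Z_\ell=\Hom_{G_k}(T_\ell B,T_\ell A)$ for abelian varieties $A,B$ over $k$.

The field $k$ embeds in $\Q_p$ for some $p$ \cite{Cas76}. Given an embedding and a smooth variety $V$ over $k$, a point of $V(\Q_p)$ is \emph{algebraic} if it lies over a closed point of $V$. By the inverse function theorem, \'etale morphisms are open on $\Q_p$-points, the algebraic points are dense in $V(\Q_p)$, and so are the points of any dense Zariski open subset. Proper morphisms induce proper, hence closed, maps on $\Q_p$-points. If $A$ is an abelian variety over $\Q_p$, then $A(\Q_p)$ has an open subgroup of finite index isomorphic to $\Z_p^{\dim A}$ \cite{Mat55}. In particular, it is profinite and has finite torsion.

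\section{Neighbourhoods of a section}\label{sect:nbhd}

Let $X$ be a hyperbolic curve over $K$. Write $\widetilde{X}$ for the set of closed points of the normalization of $\bar{X}_{\bar{K}}$ in a universal cover of $X_{\bar{K}}$. The group $\pi_1(X)$ acts on $\widetilde{X}$, and the stabilizers are the decomposition groups. Thus a Galois section $s$ comes from geometry if and only if $s(G_K)$ fixes a point of $\widetilde{X}$.

If $Y\to X$ is a finite \'etale morphism of curves over $K$, then $\pi_1(Y)\subseteq\pi_1(X)$ and $\widetilde{Y}=\widetilde{X}$. Hence \emph{the section conjecture for $X$ implies the section conjecture for $Y$}. The cover given by an open subgroup containing $s(G_K)$ is called a \emph{neighbourhood} of $s$; it is a curve over $K$, and $s$ is a Galois section of it.

\begin{lemma}\label{nbhd}
Assume that $K$ is finitely generated and that $s$ does not come from geometry. Then $s$ has a neighbourhood $Y$ such that $\bar{Y}$ has genus at least $2$ and $\bar{Y}(K)=\emptyset$. We may require $Y_{\bar{K}}$ to dominate any given connected finite \'etale cover of $X_{\bar{K}}$.
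\end{lemma}

\begin{proof}
Let $N_i$ be the intersection of the open subgroups of $\pi_1(X_{\bar{K}})$ of index at most $i$. It is characteristic, and it is open because $\pi_1(X_{\bar{K}})$ is topologically finitely generated. Let $Y_i$ be the neighbourhood given by $N_i\cdot s(G_K)$. The curves $Y_{i,\bar{K}}$ are cofinal among the connected covers of $X_{\bar{K}}$. So for large $i$ they dominate the given cover and have genus at least $2$, and then $\bar{Y}_i(K)$ is finite by Faltings. The inverse limit of the sets $\bar{Y}_i(K)$ is the set of fixed points of $s(G_K)$ in $\widetilde{X}$, which is empty. Hence $\bar{Y}_i(K)$ is empty for large $i$.
\end{proof}

\section{Spreading out Kummer classes}

In this section and the next, $C$ is a curve over a finitely generated field $k$, and $K=k(C)$.

For an abelian scheme $\mc{A}$ over a connected base $S$, put $T\mc{A}=\varprojlim_n\mc{A}[n]$ and
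\[\H^1(S,T\mc{A})=\H^1(\pi_1(S),T\mc{A})=\textstyle\varprojlim_n\H^1(S,\mc{A}[n]).\]
The torsors $[n]^{-1}(a)$ define the Kummer map $\delta:\mc{A}(S)\to\H^1(S,T\mc{A})$. It is a homomorphism, functorial in $S$ and $\mc{A}$, and its kernel is $\bigcap_n n\mc{A}(S)$. We write $\xi_c$ for the pullback of a class $\xi$ to a point $c$.

\begin{lemma}\label{spread}
For every abelian scheme $\mc{A}\to C$, the restriction $\H^1(C,T\mc{A})\to\H^1(K,T\mc{A})$ is bijective.
\end{lemma}

\begin{proof}
The kernel of $G_K\to\pi_1(C)$ acts trivially on $T\mc{A}$ and is topologically generated by the inertia groups of the closed points $c$. By inflation-restriction, it suffices to show that every cocycle vanishes on these groups. On each of them, a cocycle is a $G_{k(c)}$-equivariant homomorphism $\hat{\Z}(1)\to T\mc{A}_c$. Fix a prime $\ell$ and spread $\mc{A}_c$ out over a normal $\Z[1/\ell]$-algebra of finite type. A Frobenius element at a point with $m$ elements in its residue field acts on $\Z_\ell(1)$ by $m$, and on $T_\ell\mc{A}_c$ with eigenvalues of absolute value $\sqrt{m}$. So the homomorphism is zero.
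\end{proof}

From now on $C$ is affine and $\pi:\mc{X}\to C$ is a smooth projective family of curves of genus $g\ge 2$, with relative Jacobian $\mc{J}\to C$. The morphism
\[j:\mc{X}\to\mc{J},\qquad x\mapsto\mc{O}\big((2g-2)x\big)\otimes\omega_{\mc{X}/C}^{-1}\]
is proper and non-constant on each fiber, hence finite.

\begin{definition}\label{system}
A \emph{Kummer system} on $\mc{X}$ is a choice of a point $x_c\in\mc{X}_c(k(c))$ for each closed point $c\in C$, such that some class $\xi\in\H^1(C,T\mc{J})$ satisfies $\xi_c=\delta(j(x_c))$ for all $c$.
\end{definition}

\begin{lemma}\label{exist}
Let $\mc{U}\subseteq\mc{X}$ be the complement of a divisor finite \'etale over $C$. If $\mc{U}_K$ has a Galois section $s$ and the closed fibers $\mc{U}_c$ satisfy the section conjecture, then $\mc{X}$ has a Kummer system.
\end{lemma}

\begin{proof}
Viewing $j$ as an $\mc{X}$-valued point of $\mc{J}$, we get a class $\delta(j)\in\H^1(\mc{X},T\mc{J})$. Let $\xi$ be its pullback along $G_K\xrightarrow{s}\pi_1(\mc{U}_K)\to\pi_1(\mc{X})$. By Lemma~\ref{spread}, $\xi\in\H^1(C,T\mc{J})$.

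Let $R\simeq k(c)[[t]]$ be the completed local ring at a closed point $c$, and $F$ its fraction field. A compatible system of roots of $t$ splits $G_F\to G_{k(c)}$. By Grothendieck's specialization theorem \cite[Expos\'e XIII, \S 2]{SGA1}, the map $\pi_1(\mc{U}_c)\to\pi_1(\mc{U}_R)$ is an isomorphism. The composition
\[s_c:G_{k(c)}\to G_F\xrightarrow{s_F}\pi_1(\mc{U}_F)\to\pi_1(\mc{U}_R)\simeq\pi_1(\mc{U}_c)\]
is then a Galois section of $\mc{U}_c$, and $\xi_c=s_c^*\delta(j)$ by construction. Since $s_c$ comes from geometry, its image in $\pi_1(\mc{X}_c)$ is the section attached to some $x_c\in\mc{X}_c(k(c))$. Hence $\xi_c=\delta(j(x_c))$.
\end{proof}

\section{Degenerate systems}

Fix a Kummer system $(x_c)$ on $\mc{X}$, with class $\xi$. Given an embedding $k\subset\Q_p$, an algebraic point $c\in C(\Q_p)$ determines a point of $\mc{X}(\Q_p)$ above it, which we again call $x_c$.

\begin{definition}
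The system is \emph{degenerate} if there are an embedding $k\subset\Q_p$, a non-empty open set $U\subseteq C(\Q_p)$ and a Zariski closed subset $Z\subsetneq\mc{X}$ which contains $x_c$ for every algebraic $c\in U$.
\end{definition}

By a \emph{base change} we mean an \'etale morphism $C'\to C$, where $C'$ is an affine curve over a finite extension of $k$. Every finite extension of $K$ arises in this way. Kummer systems pull back under base change. If the pullback is degenerate, with data $U'$ and $Z'$, then so is the original system: the image of $U'$ is open, and the closure of the image of $Z'$ has dimension at most $1$. So \emph{degeneracy may be checked after a base change}.

\subsection{From degeneracy to a rational point}

The next lemma is where we use Hilbert's theorem.

\begin{lemma}\label{hilb}
If the system is degenerate, then $\mc{X}_K(K)\neq\emptyset$.
\end{lemma}

\begin{proof}
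Let $Z_1,\dots,Z_r$ be the irreducible components of $Z$ which dominate $C$. They are curves, possibly singular, and the other components lie over finitely many closed points. Choose a non-constant regular function $t$ on $C$. The set $t(U)$ contains a disc, so after an affine substitution with rational coefficients we may assume $t(U)\supseteq\Z_p$.

Write $k(Z_i)=k(t)[y]/(F_i(t,y))$, and apply Hilbert's theorem to all the polynomials $F_i(t,y)$ and $F_i(1/t,y)$ at once. We get infinitely many $a\in k^*$ such that, for each $i$, the fibers of $t:Z_i\to\mathbb{A}^1$ over $a$ and over $1/a$ are single points of degree $[k(Z_i):k(t)]$. One of $a$, $1/a$ lies in $\Z_p$. Hence infinitely many such $a$ are of the form $t(c)$ with $c\in U$, and these $c$ are algebraic. For all but finitely many of them $x_c$ lies on some $Z_i$, and then
\[[k(Z_i):k(t)]=[k(x_c):k]=[k(c):k]\le[K:k(t)].\]
Thus $k(Z_i)=K$, and the generic point of $Z_i$ is a rational point of $\mc{X}_K$.
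\end{proof}

\subsection{Symmetric powers}\label{sect:sym}

We first show that a Kummer system is continuous.

\begin{lemma}\label{cont}
For every embedding $k\subset\Q_p$, the map $c\mapsto j(x_c)$ on algebraic points extends to a continuous map $C(\Q_p)\to\mc{J}(\Q_p)$.
\end{lemma}

\begin{proof}
Let $\Gamma\subseteq\mc{J}(\Q_p)$ be the set of points $a$ such that $\delta(a)=\xi_c$ in $\H^1(\Q_p,T\mc{J}_c)$, where $c\in C(\Q_p)$ is the image of $a$. Let $P_n\to\mc{J}$ be the twist of $[n]:\mc{J}\to\mc{J}$ by $\xi$, that is, the $\mc{J}[n]$-torsor with class $\delta(\mathrm{id}_{\mc{J}})-\xi$ modulo $n$. Then $\Gamma$ is the intersection of the images of the sets $P_n(\Q_p)$. As $P_n\to\mc{J}$ is finite, $\Gamma$ is closed. As $\mc{J}\to C$ is proper, the projection $\Gamma\to C(\Q_p)$ is a closed map.

This projection is injective, because two points of $\Gamma$ over $c$ differ by an element of $\bigcap_n n\mc{J}_c(\Q_p)=0$. It is surjective, because $j(x_c)\in\Gamma$ for every algebraic $c$ and such points are dense. So it is a homeomorphism, and its inverse is the required map.
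\end{proof}

We need two facts on Kodaira dimension. A smooth projective surface fibered in curves of genus at least $2$ over a curve of genus at least $2$ is of general type \cite[III, Theorem 18.4]{BHPV04}. If $S$ is a smooth projective surface, then $\kappa(\Sym^qS)=q\,\kappa(S)$, see \cite[\S 2]{HT00} or \cite[Corollary 1]{AA03}.

\begin{proposition}\label{sym}
If the weak Bombieri--Lang conjecture holds over the finite extensions of $k$, the system is degenerate.
\end{proposition}

\begin{proof}
After a base change, $\bar{C}$ has genus $q\ge 2$ and a rational point $c_0$. Let $B$ be its Jacobian, and fix an embedding $k\subset\Q_p$. Choose an open subgroup $\Lambda\simeq\Z_p^q$ of $B(\Q_p)$, and an algebraic point in each of the finitely many cosets of $p\Lambda$ in $B(\Q_p)$. By Nakayama's lemma, these points generate a dense subgroup. Replacing $k$ by a finite extension inside $\Q_p$, we may thus assume that $B(k)$ is dense in $B(\Q_p)$.

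Let $E\subseteq C(\Q_p)^q$ be the set of tuples such that the divisor $c_1+\dots+c_q$ is defined over $k$. The morphism $C^q\to B$ sending a tuple to the class of $\sum c_i-qc_0$ is generically \'etale, and induces a birational morphism $\Sym^qC\to B$. Hence $E$ is dense in $C(\Q_p)^q$.

If $(c_1,\dots,c_q)\in E$, the $c_i$ are algebraic. Since $c\mapsto x_c$ is Galois equivariant, the cycle $x_{c_1}+\dots+x_{c_q}$ is a $k$-rational point of $\Sym^q\mc{X}=\mc{X}^q/\mathfrak{S}_q$, where the product is taken over $k$. This variety is of general type by the two facts above, so its rational points are not Zariski dense. The morphisms $\mc{X}^q\to\Sym^q\mc{X}$ and $j^q:\mc{X}^q\to\mc{J}^q$ are finite. It follows that there is a Zariski closed subset $W\subseteq\mc{J}^q$ of dimension less than $2q$ such that
\[\big(j(x_{c_1}),\dots,j(x_{c_q})\big)\in W\]
for every tuple in $E$. By Lemma~\ref{cont}, the same holds for \emph{every} tuple of algebraic points of $C(\Q_p)$.

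Let $h$ be the algebraic closure of $k$ in $\Q_p$, and $\Sigma=\{x_c\mid c\in C(h)\}\subseteq\mc{X}(h)$. We have shown that $\Sigma^q$ lies in the proper closed subset $(j^q)^{-1}(W)$ of $\mc{X}^q$. A product of Zariski dense sets of rational points is Zariski dense, so $\Sigma$ is not dense in $\mc{X}_h$. Its closure has dimension at most $1$, and so does the image $Z$ of this closure in $\mc{X}$. The system is therefore degenerate, with $U=C(\Q_p)$.
\end{proof}

\subsection{Constant abelian varieties}\label{sect:ab}

In the presence of a constant abelian variety, we can write down an equation for $Z$.

\begin{proposition}\label{ab}
If there are an abelian variety $A$ over $\bar{k}$ and a non-constant morphism $\mc{X}_{\bar{K}}\to A_{\bar{K}}$, the system is degenerate.
\end{proposition}

\begin{proof}
The morphism induces a homomorphism $u:\mc{J}_{\bar{K}}\to A_{\bar{K}}$. Up to translation, $u\circ j$ is $2g-2$ times the given morphism, so it is not constant. After a base change, $C$ has a rational point $c_0$, the variety $A$ is defined over $k$, and $u$ extends to a homomorphism $\mc{J}\to A\times C$. Let $f:\mc{X}\to A$ be the morphism given by $u\circ j$.

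Fix a prime $\ell$, and let $\delta$ now denote the $\ell$-adic Kummer map. Let $\eta\in\H^1(C,T_\ell A)$ be the image of $\xi$, so that $\eta_c=\delta(f(x_c))$. By Lemma~\ref{spread}, $\eta$ extends to $\bar{C}$. If $B$ is the Jacobian of $\bar{C}$, inflation-restriction gives an exact sequence
\[0\to\H^1(k,T_\ell A)\to\H^1(\bar{C},T_\ell A)\to\Hom_{G_k}(T_\ell B,T_\ell A).\]
Homomorphisms $B\to A$ correspond to morphisms $\phi:\bar{C}\to A$ with $\phi(c_0)=0$. By Faltings, the images of the classes $\delta(\phi)$ span the last term over $\Z_\ell$. So there are such morphisms $\phi_1,\dots,\phi_r$ and scalars $\lambda_i\in\Z_\ell$ for which $\eta-\sum\lambda_i\delta(\phi_i)$ lies in $\H^1(k,T_\ell A)$. Evaluating at $c_0$, we see that this class is $\delta(f(x_{c_0}))$. Let $\phi_0$ be the constant morphism with value $f(x_{c_0})$, and $\lambda_0=1$.

For each closed point $c$, the group $A(k(c))\otimes\Z_\ell$ injects in $\H^1(k(c),T_\ell A)$ by Mordell--Weil. Hence
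\[f(x_c)=\sum_{i=0}^r\lambda_i\phi_i(c)\quad\text{in }A(k(c))\otimes\Q_\ell.\]
Choose a $\Q$-linear map $\rho:\Q_\ell\to\Q$ with $\rho(1)=1$. Applying $\mathrm{id}\otimes\rho$, we get the same equation in $A(k(c))\otimes\Q$ with coefficients $\rho(\lambda_i)$. Clearing denominators, we find an integer $N>0$ and a morphism $\psi:\bar{C}\to A$ such that $Nf(x_c)-\psi(c)$ is torsion for all $c$.

Now embed $k\subset\Q_p$, and let $m$ be the order of the torsion subgroup of $A(\Q_p)$. For every algebraic $c\in C(\Q_p)$, the point $x_c$ lies in the closed subset $Z\subseteq\mc{X}$ defined by $mNf=m\,\psi\circ\pi$. Since $f$ is not constant on the generic fiber, $Z\neq\mc{X}$.
\end{proof}

\section{Proofs of the main theorems}

The two proofs differ only in which proposition is invoked at the end, so we give them together.

\begin{proof}[Proof of Theorems A and B]
In Theorem A we may assume hypothesis (i), since (ii) implies it \cite[Theorem C]{Bre22}. We argue by induction on the transcendence degree of $K$. If $K$ is a number field there is nothing to prove, as $X$ is a specialization of itself. Otherwise write $K=k(C)$, with $C$ an affine curve over a finitely generated field $k$.

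Suppose that a Galois section $s$ of $X$ does not come from geometry. By Lemma~\ref{nbhd}, it has a neighbourhood $Y$ such that $\bar{Y}$ has genus at least $2$ and $\bar{Y}(K)=\emptyset$. In Theorem B, we choose $Y_{\bar{K}}$ to dominate the given cover, so that there is a non-constant morphism $\bar{Y}_{\bar{K}}\to A_{\bar{K}}$.

After shrinking $C$, the cover $Y\to X$ extends to a finite \'etale morphism $\mc{U}\to\mc{V}$ over $C$, where $\mc{U}$ and $\mc{V}$ are complements of finite \'etale divisors in smooth projective families of curves. Let $\mc{X}\supseteq\mc{U}$ be the projective family with generic fiber $\bar{Y}$. In Theorem B, we spread out the morphism to $A$ over a base change of $C$. Shrinking $C$ again, we may then assume that the geometric fiber of $\mc{U}$ at each closed point has a non-constant morphism to $A_{\bar{k}}$.

Each closed fiber $\mc{V}_c$ is a specialization of $X$, so it satisfies the hypotheses of the theorem being proved, over a field of smaller transcendence degree. By induction the section conjecture holds for $\mc{V}_c$, and hence for $\mc{U}_c$ by \S\ref{sect:nbhd}. Lemma~\ref{exist} now gives a Kummer system on $\mc{X}$. It is degenerate, by Proposition~\ref{sym} for Theorem A and by Proposition~\ref{ab} for Theorem B. Lemma~\ref{hilb} gives $\bar{Y}(K)\neq\emptyset$, a contradiction.
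\end{proof}

\begin{thebibliography}{BHPV04}

\bibitem[AA03]{AA03} D. Arapura and S. Archava, \emph{Kodaira dimension of symmetric powers}, Proc. Amer. Math. Soc. 131 (2003), 1369--1372.

\bibitem[BHPV04]{BHPV04} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Bre19]{Bre19} G. Bresciani, \emph{On the section conjecture over fields of finite type}, arXiv:1911.03234.

\bibitem[Bre21]{Bre21} G. Bresciani, \emph{A higher dimensional Hilbert irreducibility theorem}, Amer. J. Math.; arXiv:2101.01090.

\bibitem[Bre22]{Bre22} G. Bresciani, \emph{On the Bombieri--Lang conjecture over finitely generated fields}, Algebra Number Theory 16 (2022); arXiv:2012.15765.

\bibitem[Cas76]{Cas76} J. W. S. Cassels, \emph{An embedding theorem for fields}, Bull. Austral. Math. Soc. 14 (1976), 193--198.

\bibitem[FW92]{FW92} G. Faltings, G. W\"ustholz et al., \emph{Rational points}, 3rd ed., Vieweg, 1992.

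\bibitem[Gro97]{Gro97} A. Grothendieck, \emph{Brief an G. Faltings}, in: Geometric Galois actions 1, London Math. Soc. Lecture Note Ser. 242, Cambridge Univ. Press, 1997, 49--58.

\bibitem[HT00]{HT00} B. Hassett and Yu. Tschinkel, \emph{Abelian fibrations and rational points on symmetric products}, Internat. J. Math. 11 (2000), 1163--1176.

\bibitem[Lan83]{Lan83} S. Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.

\bibitem[Mat55]{Mat55} A. Mattuck, \emph{Abelian varieties over $p$-adic ground fields}, Ann. of Math. 62 (1955), 92--119.

\bibitem[Sa\"i16]{Sai16} M. Sa\"idi, \emph{On the section conjecture over function fields and finitely generated fields}, Publ. Res. Inst. Math. Sci. 52 (2016), 335--357.

\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[ST20]{ST20} M. Sa\"idi and A. Tamagawa, \emph{On the arithmetic of abelian varieties}, J. Reine Angew. Math. 762 (2020), 1--33.

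\bibitem[ST21]{ST21} M. Sa\"idi and M. Tyler, \emph{On the birational section conjecture over finitely generated fields}, Algebra Number Theory 15 (2021), 435--460.

\bibitem[Tam97]{Tam97} A. Tamagawa, \emph{The Grothendieck conjecture for affine curves}, Compositio Math. 109 (1997), 135--194.

\end{thebibliography}

\end{document}
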